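\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{Counting the faces of perturbed random polytopes\\ through their facets}
\author{Claude}
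\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on the unit sphere of $\R^d$ and move each by an independent uniform vector of length at most $n^\alpha$. For every real $\alpha$, Calka and Yukich found the asymptotic mean number of $k$-faces of the convex hull. For Poisson input they also obtained variance asymptotics and a central limit theorem. We give a short proof of these results. The number of $k$-faces is written as a sum over facets of a bounded weight which depends on the facet alone. The mean and the variance become finite-dimensional integrals, and one passage to the limit covers every $\alpha$. No radius of stabilization and no de-Poissonization is needed. The argument also removes the logarithmic factor from their rate of normal convergence.
\end{abstract}

\section{Introduction and main results}

The cost of computing a convex hull depends on how many faces it has. Smoothed analysis, due to Spielman and Teng \cite{ST}, measures such costs on inputs corrupted by noise, and Devillers, Glisse, Goaoc and Thomasse \cite{DGGT} applied it to convex hulls. They found that for a sample of the sphere under uniform noise, the order of the mean number of faces is not monotone in the size of the noise. Calka and Yukich \cite{CY} turned these orders of growth into exact asymptotics, including at the critical noise levels.

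Their proof, the only one known to us, builds on \cite{CSY}. Polar coordinates carry the sample to a half-space, where caps become approximate paraboloids. One then shows that the number of faces at a vertex stabilizes and has bounded moments. Very small noise requires a separate coupling, and binomial input is reached by de-Poissonization, carried out in two ranges of $\alpha$.

For facets none of this is necessary. Since R\'enyi and Sulanke \cite{RS}, their mean number has been computed by integrating the probability that the cap cut off by $d$ points is empty. We show that a weighted form of this integral counts the faces of every dimension, and that it leads directly to the constants of \cite{CY}.

\runin{1.1. The two models.}
Fix $d\ge2$, $\alpha\in\R$ and $k\in\{0,\dots,d-1\}$. Let $X$ and $Y$ be independent and uniform on the sphere $\Sp$ and in the closed unit ball $\B$, respectively. We write $f_k$ for the number of $k$-dimensional faces.

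\smallskip\noindent{\em Binomial input.} $K_{n,\alpha}$ is the convex hull of $n$ independent copies of $X+n^\alpha Y$.

\smallskip\noindent{\em Poisson input.} $K_{\la,\alpha}$ is the convex hull of independent copies of $X+\la^\alpha Y$, whose number is an independent Poisson variable of mean $\la$.

\smallskip
The proof rests on three observations.
\begin{itemize}
\item A vertex's share of $f_k$ is a sum of bounded weights over the facets through that vertex. This holds for the polytope and for its scaling limit (Proposition \ref{facetsum}).
\item In suitable Cartesian coordinates, caps are exactly paraboloids.
\item The resulting integrands are continuous almost everywhere. Vague convergence of the radial law is therefore enough, whether or not the limit has a density (Proposition \ref{limit}).
\end{itemize}

\runin{1.2. Scaling factors and limit processes.}
Let $\kappa_d$ be the volume of $\B$ and $\sigma$ the surface measure on $\Sp$, and put $\e:=(0,\dots,0,1)$. Define
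\[
\gamma:=\frac{d-1}2,\qquad a_1:=\kappa_d^{2/(d+1)},\qquad a_2:=\frac{2^\gamma\kappa_{d-1}}{d\kappa_d^2},
\]
\[
s_1(q):=\PP(1-\langle X,\e\rangle\le q),\qquad
s_2(q):=\frac{\kappa_{d-1}}{d\kappa_d}\,\big(q(2-q)\big)_+^{\gamma}.
\]
Table \ref{tab} lists the scaling factor $u=u_{\la,\alpha}$ and the measure $\nu=\nu^{(\infty,\alpha)}$ on $[0,\infty)$ introduced in \cite{CY}. We set $U=U_\la:=d\kappa_du^{d-1}$. In every regime $u\to\infty$, $U=O(\la)$, and $0$ belongs to the support of $\nu$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|}
\hline
$\alpha$ & $u$ & $\nu(\dd h)$\\ \hline\hline
$(\frac2{d+1},\infty)$ & $(\la/\kappa_d)^{1/(d+1)}$ & $\dd h$\\ \hline
$\frac2{d+1}$ & $(\la/\kappa_d)^{1/(d+1)}$ & $s_1(a_1h)\,\dd h$\\ \hline
$(0,\frac2{d+1})$ & $(a_2\la^{1+\alpha(d-1)/2})^{1/(2d)}$ & $h^\gamma\,\dd h$\\ \hline
$0$ & $(2^da_2\la)^{1/(2d)}$ & $h^\gamma\,\dd h$\\ \hline
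$(\frac{-2}{d-1},0)$ & $(a_2\la^{1-\alpha(d+1)/2})^{1/(2d)}$ & $h^\gamma\,\dd h$\\ \hline
$\frac{-2}{d-1}$ & $\kappa_d^{-1/(d+1)}\la^{1/(d-1)}$ & $s_2(a_1h)\,\dd h$\\ \hline
$(-\infty,\frac{-2}{d-1})$ & $(\la/(d\kappa_d))^{1/(d-1)}$ & $\delta_0$\\ \hline
\end{tabular}
\caption{Scaling factors and limiting radial measures.}\label{tab}
\end{table}

Let $\cP$ be the Poisson process on $\HH:=\R^{d-1}\times[0,\infty)$ with intensity $\mu(\dd v,\dd h):=\dd v\,\nu(\dd h)$. By a \emph{paraboloid} we mean an open set
\[
\{(v,h)\in\R^{d-1}\times\R:\ h<h_0-|v-v_0|^2/2\},
\]
and we call $(v_0,h_0)$ its apex. A \emph{$k$-face} of a configuration $\cQ\subset\HH$ is a set of $k+1$ of its points lying on the boundary of a paraboloid which contains no point of $\cQ$. These are the vertex sets of the $k$-faces of the parabolic festoon of \cite{CSY,CY}. The score $\xi_k(w,\cQ)$ is $(k+1)^{-1}$ times the number of $k$-faces of $\cQ\cup\{w\}$ containing $w$.

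\runin{1.3. Limit theorems for the number of $k$-faces.}
The main theorem is Theorem 1 of \cite{CY}; we use the numbering of the arXiv version.

\begin{theo}[mean]\label{mean}
For all $\alpha\in\R$ and $k\in\{0,\dots,d-1\}$,
\[
\lim_{n\to\infty}\frac{\E f_k(K_{n,\alpha})}{U_n}
=\lim_{\la\to\infty}\frac{\E f_k(K_{\la,\alpha})}{U_\la}
=\int_0^\infty\E\xi_k((0,h),\cP)\,\nu(\dd h)<\infty .
\]
\end{theo}

The same method gives the second-order results, Theorems 4 and 5 of \cite{CY}.

\begin{defn}
For $w,w'\in\HH$ put
\[
c_k(w,w'):=\E\big[\xi_k(w,\cP\cup\{w'\})\,\xi_k(w',\cP\cup\{w\})\big]-\E\xi_k(w,\cP)\,\E\xi_k(w',\cP),
\]
and
\begin{equation}\label{sigma}
\sigma_k^2:=\int_0^\infty\E\big[\xi_k((0,h),\cP)^2\big]\,\nu(\dd h)
+\int_0^\infty\!\!\int_{\HH}c_k((0,h),w')\,\mu(\dd w')\,\nu(\dd h).
\end{equation}
\end{defn}

\begin{theo}[variance]\label{var}
For all $\alpha$ and $k$, we have $\Var f_k(K_{\la,\alpha})/U_\la\to\sigma_k^2\in(0,\infty)$ as $\la\to\infty$.
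\end{theo}

\begin{theo}[normal approximation]\label{clt}
Let $\mathcal N$ be standard normal. For all $\alpha$ and $k$, as $\la\to\infty$,
\[
\sup_{t\in\R}\bigg|\PP\bigg(\frac{f_k(K_{\la,\alpha})-\E f_k(K_{\la,\alpha})}{\sqrt{\Var f_k(K_{\la,\alpha})}}\le t\bigg)-\PP(\mathcal N\le t)\bigg|
=O\bigg(\frac1{\sqrt{\Var f_k(K_{\la,\alpha})}}\bigg).
\]
\end{theo}

The bound in \cite{CY} carries an additional factor $(\log\la)^{3d+1}$. When $\alpha<\frac{-2}{d-1}$, each point $(v,0)$ is the apex of an empty paraboloid. Hence $\xi_0=1$, and for $k=0$ the limits in Theorems \ref{mean} and \ref{var} equal $1$.

\runin{1.4. Remarks.}
(i) {\em Origin of the ideas.} Counting the faces of a simple polytope at their highest vertices, as in Lemma \ref{count}, is the classical $h$-vector argument \cite{McM,Zie}. Averaged over directions, it produces sums of internal angles. Such sums are a standard route to mean face numbers of tessellations and of beta polytopes \cite{KTZ}. Turning paraboloids into half-spaces is the lifting familiar from power diagrams \cite{Aur}. Our lower bound for the variance compares local configurations in disjoint regions, as in \cite{Rei}, but it compares only their mean effects, as in \cite[Section 5]{LPS}.

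\smallskip\noindent
(ii) {\em Related work.} Limits of Poisson--Laguerre tessellations are studied in \cite{GW}. In \cite{BGT}, for a hyperbolic model whose heights collapse to a point mass, the facet intensity is computed exactly and the other face intensities are treated by stabilization. Rates without logarithms are known for uniform points in a smooth body \cite{LSY} and on its boundary \cite{RSo}, also by stabilization.

\smallskip\noindent
(iii) {\em What is used.} No result of \cite{CY} is assumed. Theorem \ref{mean} and the limit in Theorem \ref{var} need only the Mecke formula and basic facts on weak convergence. Theorem \ref{clt} uses in addition a general inequality from \cite{LPS}, stated in Section 4.3. The process-level results of \cite{CY}, on the rescaled vertex set and boundary, are not needed and are not reproved here.

\smallskip\noindent
(iv) {\em Other radial laws.} The value of $\alpha$ enters only through Lemma \ref{radial}. The proofs apply to any rotation-invariant, absolutely continuous laws on $\B$ for which that lemma holds with $u\to\infty$ and with $0$ in the support of $\nu$.

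\medskip
Section 2 establishes the limit theorem for integrals, Section 3 expresses $f_k$ as a sum over facets, and Section 4 deduces the theorems. The proof of Theorem \ref{mean} uses only Sections 2, 3.1, 3.2 and 4.1.

\section{Rescaling and limits of integrals}

For binomial input we set $\la=n$. Throughout, $\la$ is large and tends to infinity along an arbitrary sequence. The letter $c$ denotes positive constants depending only on $d$ and $\alpha$, which may change from line to line.

Put $\rho:=\la^\alpha$ and $R:=1+\rho$. We divide all points by $R$, which does not change $f_k$. The resulting sample $\X\subset\B$, written $\cP_\la$ in the Poisson case, has the same rotation-invariant intensity $\mu_\la$ in both models. Write a nonzero $x\in\B$ as $(1-h/u^2)\theta$, with \emph{depth} $h=h(x)$ and \emph{direction} $\theta=\theta(x)\in\Sp$. Then
\[
\mu_\la(\dd x)=u^{d-1}\sigma(\dd\theta)\,\nu_\la(\dd h)
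\]
for a measure $\nu_\la$ on $[0,u^2)$ of total mass $\la/U$.

\runin{2.1. The radial law.}

\begin{lemm}\label{radial}
We have $\nu_\la\to\nu$ vaguely on $[0,\infty)$, and $\nu_\la([0,h])\le c(1+h)^{(d+1)/2}$ for all $h\ge0$. In particular $\liminf\nu_\la([0,\delta])>0$ for every $\delta>0$.
\end{lemm}

\begin{proof}
If $\alpha<\frac{-2}{d-1}$, then $\nu_\la$ is a probability measure carried by $[0,2\rho u^2]$, and $\rho u^2\to0$. Assume now that $\alpha\ge\frac{-2}{d-1}$. The density of $X+\rho Y$ at $y$ is
\[
\frac{\PP(|X-y|\le\rho)}{\kappa_d\rho^d}=\frac1{\kappa_d\rho^d}\,s_1\Big(\frac{\rho^2-(|y|-1)^2}{2|y|}\Big).
\]
Substituting $|y|=R(1-h/u^2)$ shows that $\nu_\la$ has density
\[
\varphi_\la(h)=A\Big(1-\frac h{u^2}\Big)^{d-1}s_1\Big(\frac{\varepsilon h(1-\eta h/2)}{1-h/u^2}\Big),
\qquad
A:=\frac{\la R^d}{\kappa_d\rho^du^{d+1}},\quad \varepsilon:=\frac\rho{u^2},\quad \eta:=\frac R{\rho u^2}.
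\]

If $\alpha\ge\frac2{d+1}$, then $A\to1$ and $\eta\to0$. Also $\varepsilon\to\infty$ if the inequality is strict, and $\varepsilon=a_1$ otherwise. So $\varphi_\la$ is bounded and tends to $1$ or to $s_1(a_1h)$, respectively.

If $\alpha<\frac2{d+1}$, then $\varepsilon\to0$. We have $s_1(q)\le cq_+^\gamma$, and $s_1(q)\sim\kappa_da_2q^\gamma$ as $q\downarrow0$. Hence, with $A':=\kappa_da_2A\varepsilon^\gamma=a_2\la R^d\rho^{-(d+1)/2}u^{-2d}$,
\[
\varphi_\la(h)\le cA'h^\gamma,\qquad \varphi_\la(h)=A'\big(h^\gamma(1-\eta h/2)_+^\gamma+o(1)\big).
\]
By Table \ref{tab}, $(A',\eta)$ tends to $(1,0)$ if $\alpha>\frac{-2}{d-1}$ and to $(\kappa_da_2a_1^\gamma,a_1)$ if $\alpha=\frac{-2}{d-1}$. So $\varphi_\la(h)$ tends to $h^\gamma$ or to $s_2(a_1h)$, respectively. Dominated convergence finishes the proof.
\end{proof}

\runin{2.2. Caps and boxes.}
The \emph{distance} between two directions will mean $u$ times the angle between them. The \emph{box} $B(\theta,r)$ consists of the points of depth at most $r^2$ whose direction is within distance $r$ of $\theta$. The \emph{size} of a tuple $\bx=(x_1,\dots,x_m)$ is
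\[
\ell(\bx):=\min\{r:\ x_1,\dots,x_m\in B(\theta(x_1),r)\}.
\]
The \emph{cap} with centre $\theta$ and radius $r\in(0,\pi u/2)$ is $C=\{x\in\B:\langle x,\theta\rangle>\cos(r/u)\}$, and $\overline C$ is its closure.

\begin{lemm}\label{caps}
Let $C$ be a cap with centre $\theta$ and radius $r$.

\noindent(i) $\overline C\subset B(\theta,r)$. Hence $\overline C\subset B(\theta(x),2r)$ for every $x\in\overline C$.

\noindent(ii) $e^{-\mu_\la(C)}\le ce^{-r/c}$.

\noindent(iii) For every $t\ge0$, $\mu_\la(B(\theta,t))\le c(1+t)^{2d}$. For $m\ge1$, $s>0$ and $L\ge0$,
\begin{equation}\label{tail}
\frac1U\int\one\{\ell\ge L\}\,e^{-s\ell}\,\dd\mu_\la^m\le c_{m,s}\,e^{-sL/2}.
\end{equation}
\end{lemm}

\begin{proof}
(i) If $x\in\overline C$, then both $|x|$ and $\langle\theta(x),\theta\rangle$ are at least $\cos(r/u)$, and $\cos(r/u)\ge1-r^2/u^2$.

(ii) We may assume $r\ge3$. Since $\cos(t/2)-\cos t\ge t^2/9$ on $[0,\pi/2]$, the cap contains all points of depth at most $1$ whose direction is within distance $r/2$ of $\theta$. So $\mu_\la(C)\ge r^{d-1}\nu_\la([0,1])/c$, and Lemma \ref{radial} applies.

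(iii) By Lemma \ref{radial}, $\mu_\la(B(\theta,t))\le ct^{d-1}\nu_\la([0,t^2])\le c(1+t)^{2d}$. Consequently
\[
U^{-1}\mu_\la^m(\ell\le t)=\nu_\la([0,t^2])\,\mu_\la(B(\e,t))^{m-1}\le c^m(1+t)^{2dm}.
\]
Summing over the shells $\{j\le\ell<j+1\}$ gives \eqref{tail}.
\end{proof}

\runin{2.3. Passing to the limit.}
For $x=(\bar x,\hat x)\in\R^{d-1}\times\R$ put
\[
\Psi(x)=\Psi_\la(x):=\Big(u\bar x,\ u^2(1-\hat x)-\tfrac12u^2|\bar x|^2\Big).
\]
This bijection of $\R^d$ maps $\B$ into $\HH$. It sends the point of direction $\e$ and depth $h$ to $(0,h)$, and it maps $B(\e,r)$ into $\{|v|\le r,\ h\le2r^2\}$. The preimage of the paraboloid with apex $(v_0,h_0)$ is the half-space
\begin{equation}\label{half}
\big\{x:\ u^2(1-\hat x)<h_0-\tfrac12|v_0|^2+u\langle v_0,\bar x\rangle\big\},
\end{equation}
whose closure omits the origin once $u^2>h_0$.

If $x\in\B$ and $\Psi(x)$ stays in a bounded set, then $u^2(1-\hat x)$ is bounded, and so are $h=h(x)$ and $y:=u\,\overline{\theta(x)}$. Uniformly for bounded $(y,h)$ we have $\Psi(x)=(y,h)+o(1)$ and $\mu_\la(\dd x)=(1+o(1))\,\dd y\,\nu_\la(\dd h)$. Lemma \ref{radial} therefore gives
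\begin{equation}\label{vague}
\mu_\la\circ\Psi^{-1}\to\mu\quad\text{vaguely}.
\end{equation}

We apply $\Psi$ to tuples entry by entry. On the set of tuples $\bw=(w_1,\dots,w_m)\in\HH^m$ with $w_i=(v_i,h_i)$ and $v_1=0$, define
\[
M(\dd\bw):=\nu(\dd h_1)\,\mu(\dd w_2)\cdots\mu(\dd w_m).
\]

\begin{prop}\label{limit}
Let $G_\la:\B^m\to\R$ be measurable and invariant under simultaneous rotations of its arguments, and let $G$ be measurable. Assume that

\noindent(a) $|G_\la|\le ce^{-\ell/c}$;

\noindent(b) for $M$-almost every $\bw$, we have $G_\la(\bx^\la)\to G(\bw)$ whenever $\bx^\la\in\B^m$ and $\Psi(\bx^\la)\to\bw$.

\noindent Then $G$ is $M$-integrable and $U^{-1}\int G_\la\,\dd\mu_\la^m\to\int G\,\dd M$.
\end{prop}

\begin{proof}
Rotating $x_1$ to the direction $\e$ gives $U^{-1}\int G_\la\,\dd\mu_\la^m=\int G_\la\circ\Psi^{-1}\,\dd M_\la$, where $M_\la:=\nu_\la\otimes(\mu_\la\circ\Psi^{-1})^{m-1}$. By Lemma \ref{radial} and \eqref{vague}, $M_\la\to M$ vaguely.

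Let $0\le\chi_L\le1$ be continuous, compactly supported, and equal to $1$ where all $|v_i|\le L$ and all $h_i\le2L^2$. The finite measures $\chi_LM_\la$ converge weakly to $\chi_LM$. By (b), Skorokhod's representation theorem and bounded convergence,
\[
\int\chi_L\,G_\la\circ\Psi^{-1}\,\dd M_\la\to\int\chi_LG\,\dd M,
\]
and likewise with $|G_\la|$ and $|G|$. By (a) and \eqref{tail}, $\int\chi_L|G|\,\dd M\le c_m$ for all $L$, so $G$ is integrable. Finally, $1-\chi_L$ vanishes on the images of tuples of size at most $L$. Its contribution is thus at most $c_me^{-L/c}$, uniformly in $\la$. Let $L\to\infty$.
\end{proof}

\section{Facet sums and a moment bound}

\runin{3.1. Faces as weighted facets.}
Let $b_1,\dots,b_{d-1}$ be a basis of a Euclidean space. Let $N_+$ be the number of positive coordinates, in this basis, of a standard Gaussian vector of that space. Put
\[
\omega(b_1,\dots,b_{d-1}):=\frac1{(k+1)\,(d-1)!}\,\E\binom{N_+}{d-1-k}.
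\]
The coordinates are centred Gaussian, and their covariance is the inverse of the Gram matrix of the basis. So $\omega$ is a bounded, nonnegative, continuous function of the Gram matrix. It is unchanged when the $b_j$ are permuted or multiplied by a common positive number.

\begin{lemm}\label{count}
Let finitely many inequalities $\langle p,b_j\rangle\le t_j$ define a bounded set $V$ in a Euclidean space of dimension $d-1$. Suppose that any $d-1$ of the $b_j$ are linearly independent, and that no $d$ of the inequalities can be equalities at once. Call a set of indices \emph{tight} if its inequalities are all equalities at some point of $V$. Then
\[
\frac1{k+1}\,\#\{\text{tight sets of size }k\}=\sum\omega(b_{j_1},\dots,b_{j_{d-1}}),
\]
where the sum is over the ordered tuples of $d-1$ distinct indices forming a tight set.
\end{lemm}

\begin{proof}
If $V$ is empty, both sides vanish. Otherwise $V$ is a simple polytope, and the tight sets of size $k$ correspond to its faces of codimension $k$. Let $\zeta$ be a standard Gaussian vector. Almost surely, on each face, $\langle\zeta,\cdot\rangle$ is maximal at a single vertex.

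At the vertex with tight set $S$, write $\zeta=\sum_{j\in S}\zeta_jb_j$. Near this vertex the slacks $t_j-\langle p,b_j\rangle\ge0$, $j\in S$, are affine coordinates on $V$, and $\langle\zeta,p\rangle$ has slope $-\zeta_j$ in the $j$th of them. So the face indexed by $S'\subset S$ has its maximum at this vertex if and only if $\zeta_j>0$ for all $j\in S\setminus S'$. There are $\binom{N_+}{d-1-k}$ such sets $S'$ of size $k$. Sum over the vertices and take expectations.
\end{proof}

For linearly independent $\bx=(x_1,\dots,x_d)\in\B^d$, let $C(\bx)$ be the cap cut off by the hyperplane through these points. With $\pi$ the orthogonal projection onto $x_1^\perp$, put
\[
g(\bx):=\omega(\pi x_2,\dots,\pi x_d).
\]
Linearly dependent tuples are given weight $g=0$. For $\bw\in\HH^d$ with $v_1,\dots,v_d$ affinely independent, let $\Pi(\bw)$ be the unique paraboloid with $w_1,\dots,w_d$ on its boundary, and put
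\[
g_\infty(\bw):=\omega(v_2-v_1,\dots,v_d-v_1).
\]

Call a subset of $\HH$ \emph{generic} if any $d$ of its spatial coordinates are affinely independent and no $d+1$ of its points lie on the boundary of one paraboloid. Given the heights, a violation confines some $v_i$ to a hyperplane or a sphere. So $M$-almost every tuple is generic. For the same reason $\cP$ is almost surely generic, even after adding two fixed points with distinct spatial coordinates.

We write $\X^d_{\ne}$ for the set of $d$-tuples of distinct points of $\X$.

\begin{prop}\label{facetsum}
(i) Let $\X\subset\B$ be finite, with any $d$ points linearly independent and any $d+1$ affinely independent. Suppose that $0$ is interior to $K:=\operatorname{conv}\X$. Then for each $x\in\X$,
\[
\frac1{k+1}\,\#\{k\text{-faces of }K\text{ containing }x\}=\sum_{\bx\in\X^d_{\ne},\ x_1=x}g(\bx)\,\one\{\X\cap C(\bx)=\emptyset\}.
\]
(ii) Let $\cQ$ be $\cP$ together with at most two fixed points having distinct spatial coordinates. Almost surely, for each $w\in\cQ$,
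\[
\xi_k(w,\cQ)=\sum_{\bw\in\cQ^d_{\ne},\ w_1=w}g_\infty(\bw)\,\one\{\cQ\cap\Pi(\bw)=\emptyset\}.
\]
\end{prop}

\begin{proof}
(i) As $0$ is interior to $K$, every outer normal of $K$ at $x$ is a positive multiple of $x+p$ for some $p\in x^\perp$. Conversely, $x+p$ is such a normal if and only if
\[
\langle p,\pi y\rangle\le\langle x,x-y\rangle\qquad\text{for all }y\in\X\setminus\{x\},
\]
with equality exactly when $y$ lies in the supporting hyperplane. These inequalities define a bounded set, again because $0$ is interior to $K$. The polytope $K$ is simplicial, so the tight sets of size $k$ correspond to the $k$-faces containing $x$. The set $\{x_2,\dots,x_d\}$ is tight if and only if $C(x,x_2,\dots,x_d)$ contains no point of $\X$. Apply Lemma \ref{count}.

(ii) Consider the paraboloid with $w=(v,h)$ on its boundary and with apex above $v+p$. It omits $(v',h')$ if and only if
\[
\langle p,v'-v\rangle\le h'-h+|v'-v|^2/2,
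\]
with equality exactly when $(v',h')$ is on its boundary. Almost surely, the vectors $v'-v$ with $(v',h')\in\cQ$ meet every open orthant. So finitely many of these inequalities already force $|p|\le L$ for some $L$. On this ball, an inequality is strict unless $h'-h+|v'-v|^2/2\le L|v'-v|$, and this last condition defines a bounded subset of $\HH$. Hence all but finitely many inequalities may be dropped without changing the solution set or the tight sets. Since $\cQ$ is generic, Lemma \ref{count} applies.
\end{proof}

For either input define
\begin{equation}\label{F}
F=F(\X):=\sum_{\bx\in\X^d_{\ne}}g(\bx)\,\one\{\X\cap C(\bx)=\emptyset\},
\end{equation}
and abbreviate $f_k:=f_k(\operatorname{conv}\X)$. If $\X$ meets all $2^d$ open orthants, then $0$ is interior to its convex hull. In that case Proposition \ref{facetsum}(i), summed over $x$, gives $F=f_k$ almost surely. Each orthant is missed with probability at most $e^{-\la/2^d}$, and both $F$ and $f_k$ are at most $c(\#\X)^d$. By the Cauchy--Schwarz inequality,
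\begin{equation}\label{close}
\PP(F\ne f_k)+\E(F-f_k)^2\le ce^{-\la/c}.
\end{equation}
It therefore suffices to prove Theorems \ref{mean} and \ref{var} for $F$.

\runin{3.2. Continuity of the summands.}

\begin{lemm}\label{cont}
Let $\bx^\la\in\B^d$ satisfy $\Psi(\bx^\la)\to\bw$, where $v_1,\dots,v_d$ are affinely independent. Then $C(\bx^\la)=\B\cap\Psi^{-1}\big(\Pi(\Psi(\bx^\la))\big)$ for large $\la$, and
\[
g(\bx^\la)\to g_\infty(\bw),\qquad \mu_\la(C(\bx^\la))\to\mu(\Pi(\bw)).
\]
If $\by^\la$ and $\bw'$ form a second such pair, then $\mu_\la(C(\bx^\la)\cup C(\by^\la))\to\mu(\Pi(\bw)\cup\Pi(\bw'))$.
\end{lemm}

\begin{proof}
The apex of $\Pi(\Psi(\bx^\la))$ converges to that of $\Pi(\bw)$, so the first claim follows from \eqref{half}. For each $\delta>0$ and all large $\la$, this paraboloid lies, within $\HH$, between the translates of $\Pi(\bw)$ by $\pm\delta\e$. Any paraboloid meets $\HH$ in a bounded set. Its boundary is $\mu$-null, because the horizontal sections of the boundary are spheres. So \eqref{vague}, followed by $\delta\to0$, gives both claims about $\mu_\la$.

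Finally, $x_i^\la=\e+(v_i,0)/u+o(1/u)$. Hence $u\,\pi x_i^\la=u\,\pi(x_i^\la-x_1^\la)\to(v_i-v_1,0)$, and the continuity and scale invariance of $\omega$ give the claim about $g$.
\end{proof}

\runin{3.3. A moment bound for empty caps.}
This subsection is needed only in Sections 4.3 and 4.4. Here and in Section 4 we use the Mecke formula \cite[Theorem 4.4]{LP}. For a Poisson process $\cQ$ with diffuse intensity $\Lambda$ and a measurable $f\ge0$, it reads
\[
\E\sum_{\bx\in\cQ^m_{\ne}}f(\bx,\cQ)=\int\E f(\bx,\cQ\cup\{x_1,\dots,x_m\})\,\Lambda^m(\dd\bx).
\]

Let $Z\subset\B$ have at most two points. Let $N(\theta,r,Z)$ count the linearly independent $d$-tuples from $\cP_\la\cup Z$ whose cap has three properties: its radius is at least $r$, it contains no point of $\cP_\la$, and its closure contains a point with direction within distance $1$ of $\theta$.

\begin{lemm}\label{mom}
Uniformly in $\theta$, $r\ge0$ and $Z$, we have $\E N(\theta,r,Z)^5\le ce^{-r/c}$.
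\end{lemm}

\begin{proof}
Let $N_j$ count the tuples whose cap has the last two properties and has radius in $[j,j+1)$. By Lemma \ref{caps}(i), their entries lie in $B_j:=B(\theta,2j+3)$. The Mecke formula and Lemma \ref{caps}(ii),(iii) give
\[
\PP(N_j\ge1)\le\E N_j\le c(\mu_\la(B_j)+2)^de^{-j/c}\le ce^{-j/c}.
\]
Also $N_j\le(\#(\cP_\la\cap B_j)+2)^d\,\one\{N_j\ge1\}$, and $\#(\cP_\la\cap B_j)$ is Poisson with mean at most $c(1+j)^{2d}$. The Cauchy--Schwarz inequality yields $\E N_j^5\le ce^{-j/c}$. Sum over $j\ge\lfloor r\rfloor$ using Minkowski's inequality.
\end{proof}

\section{Proofs of the theorems}

\runin{4.1. Proof of Theorem \ref{mean}.}
Write $C=C(\bx)$. Taking expectations in \eqref{F} gives $\E F=\int G_\la\,\dd\mu_\la^d$, where
\[
G_\la=g\,e^{-\mu_\la(C)}\qquad\text{or}\qquad
G_n=\frac{n(n-1)\cdots(n-d+1)}{n^d}\;g\,\Big(1-\frac{\mu_n(C)}n\Big)^{n-d}
\]
for Poisson or binomial input, respectively. For $n\ge2d$, both functions are at most $ce^{-\mu_\la(C)/2}$. By Lemma \ref{caps}(i), the radius of $C$ is at least $\ell(\bx)/2$. So Lemma \ref{caps}(ii) gives condition (a) of Proposition \ref{limit}. Lemma \ref{cont} gives condition (b), with the same limit for both inputs. Hence, in both models,
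\begin{equation}\label{const}
\frac{\E F}U\to\int g_\infty(\bw)\,e^{-\mu(\Pi(\bw))}\,M(\dd\bw)<\infty.
\end{equation}
By Proposition \ref{facetsum}(ii) and the Mecke formula, with $w_1=(0,h)$,
\[
\E\xi_k(w_1,\cP)=\int g_\infty(\bw)\,e^{-\mu(\Pi(\bw))}\,\mu(\dd w_2)\cdots\mu(\dd w_d).
\]
So the limit in \eqref{const} is $\int\E\xi_k((0,h),\cP)\,\nu(\dd h)$, and \eqref{close} completes the proof. \qed

\runin{4.2. Proof of Theorem \ref{var}.}
From now on the input is Poisson. Expand $F^2$ as a sum over pairs of tuples $(\bx,\by)$. Sort the pairs by their \emph{pattern} $\tau:=\{(i,j):x_i=y_j\}$, which is a partial matching of $\{1,\dots,d\}$ with itself. A pair with pattern $\tau$ has $2d-|\tau|$ distinct points, which we list starting with $x_1$.

Write $C=C(\bx)$ and $C'=C(\by)$. Let $I$ be the indicator that none of the listed points lies in $C\cup C'$. The Mecke formula gives
\[
\Var F=\sum_\tau\int G_\la^\tau\,\dd\mu_\la^{2d-|\tau|},\qquad
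G_\la^\tau:=g(\bx)g(\by)\Big[I\,e^{-\mu_\la(C\cup C')}-\one\{\tau=\emptyset\}\,e^{-\mu_\la(C)-\mu_\la(C')}\Big].
\]
Define $G^\tau$ by the same expression with $g_\infty,\mu,\Pi$ in place of $g,\mu_\la,C$. We check the conditions of Proposition \ref{limit}.

(a) If $\overline C$ and $\overline{C'}$ are disjoint, then $\tau=\emptyset$, $I=1$, and the bracket vanishes. Otherwise, let $r$ be the larger of the two radii. By Lemma \ref{caps}(i) the listed points have size $\ell\le4r$, and by Lemma \ref{caps}(ii) the bracket is at most $ce^{-r/c}$ in absolute value.

(b) In view of Lemma \ref{cont}, only $I$ needs attention. A shared point lies on both hyperplanes, and hence in neither cap, for every $\la$. For a generic limit, an unshared point is off the boundary of the other paraboloid. So $I$ eventually equals its limiting counterpart.

It follows that every $G^\tau$ is integrable and that
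\[
\frac{\Var F}U\to\sum_\tau\int G^\tau\,\dd M .
\]

To identify this limit, insert Proposition \ref{facetsum}(ii) into \eqref{sigma}. Sort the pairs of tuples by pattern as above, and apply the Mecke formula to their points in $\cP$. The term $\E[\xi_k((0,h),\cP)^2]$ involves two tuples with the same first entry, so the first integral in \eqref{sigma} equals $\sum_{\tau\ni(1,1)}\int G^\tau\,\dd M$.

The mixed moment in $c_k((0,h),w')$ involves two tuples from $\cP\cup\{(0,h),w'\}$ with first entries $(0,h)$ and $w'$. It produces the first term of the bracket for every $\tau\not\ni(1,1)$. The product of means in $c_k$ is finite almost everywhere, by Theorem \ref{mean} and stationarity, and it produces the second term for $\tau=\emptyset$. So the second integral in \eqref{sigma} equals $\sum_{\tau\not\ni(1,1)}\int G^\tau\,\dd M$.

Hence $\Var F/U\to\sigma_k^2<\infty$, and \eqref{close} transfers the limit to $f_k$. Positivity is proved in Section 4.4, independently of Section 4.3. \qed

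\runin{4.3. Proof of Theorem \ref{clt}.}
Put $D_zF:=F(\cP_\la\cup\{z\})-F(\cP_\la)$ and $D^2_{z,z'}F:=D_{z'}D_zF$, and let
\[
p(z):=\PP(D_zF\ne0)^{1/20},\qquad p(z,z'):=\PP(D^2_{z,z'}F\ne0)^{1/20}.
\]
We use the following consequence of the second-order Poincar\'e inequality of Last, Peccati and Schulte \cite[Theorem 6.1, with $p_1=p_2=1$]{LPS}. It holds for any square-integrable functional $F$ of a Poisson process with finite intensity $\mu_\la$.

\begin{quote}\em
Suppose that $\Var F\ge1$, that $\E|D_zF|^5$ and $\E|D^2_{z,z'}F|^5$ are at most $c_1$ for almost all $z,z'$, and that each of
\[
\int p(z)\,\dd\mu_\la,\qquad\int p(z,z')\,\dd\mu_\la^2,\qquad\int p(z,z')\,p(z,z'')\,\dd\mu_\la^3
\]
is at most $c_1\Var F$. Then the Kolmogorov distance between $(F-\E F)/\sqrt{\Var F}$ and $\mathcal N$ is at most $c_2/\sqrt{\Var F}$, where $c_2$ depends only on $c_1$.
\end{quote}

The summand of a tuple $\bx$ in \eqref{F} is unaffected by the presence of $z$ unless $z\in\overline{C(\bx)}$. So $\bx$ contributes to $D^2_{z,z'}F$ only if its cap contains no point of $\cP_\la$ and has both $z$ and $z'$ in its closure. By Lemma \ref{caps}(i), such a cap has radius at least $\ell(z,z')/2$. The same reasoning applies to $D_zF$. Thus
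\[
|D_zF|\le c\,N\big(\theta(z),\ell(z)/2,\{z\}\big),\qquad
|D^2_{z,z'}F|\le c\,N\big(\theta(z),\ell(z,z')/2,\{z,z'\}\big).
\]
Lemma \ref{mom} bounds the fifth moments. Since $N$ is integer valued, it also gives $p(z)\le ce^{-\ell(z)/c}$ and $p(z,z')\le ce^{-\ell(z,z')/c}$. Now $\ell(z,z')+\ell(z,z'')\ge\ell(z,z',z'')$, so by \eqref{tail} all three integrals are $O(U)$. By Theorem \ref{var}, they are $O(\Var F)$.

This proves the asserted bound for $F$. By \eqref{close}, replacing $F$ by $f_k$ changes the distribution function, the mean and the standard deviation by $O(e^{-\la/c})$. The Kolmogorov distance therefore changes by $O(e^{-\la/c})=o(U^{-1/2})$. \qed

\runin{4.4. The limiting variance is positive.}
Choose at least $U/c$ disjoint boxes $B_i$ of the form $B(\theta,1)$. The variables $Y_i:=\E[F\mid\cP_\la\cap B_i]$ are independent and satisfy $\operatorname{Cov}(F,Y_i)=\Var Y_i$. Expanding $\Var(F-\sum_iY_i)\ge0$ gives $\Var F\ge\sum_i\Var Y_i$.

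So fix $B=B(\theta,1)$, and put $\cQ:=\cP_\la\setminus B$ and $\psi(Z):=\E F(\cQ\cup Z)$ for finite $Z\subset B$. It suffices to bound $\Var\psi(\cP_\la\cap B)$ away from zero. Let $c_0$ be an upper bound for the $\mu_\la$-measure of every box $B(\cdot\,,1)$.

Let $m\ge1$ be an integer to be chosen, and put $\delta:=1/(5m)$. Take directions $\theta_1=\theta,\theta_2,\dots,\theta_m$ at successive distances $5\delta$ along a great circle. Call $Z\subset B$ \emph{good} if it consists of one point in each box $B(\theta_i,\delta)$. For almost every good $Z$, we compare $\psi(Z)$ with $\psi(\emptyset)$.

\smallskip\noindent{\em Loss.} A summand of $F(\cQ)$ disappears when $Z$ is added only if its cap meets $B$. The process $\cQ$ has the law of $\cP_\la$ conditioned on the event $\{\cP_\la\cap B=\emptyset\}$, whose probability is at least $e^{-c_0}$. By Lemma \ref{mom}, the expected loss is at most $ce^{c_0}\,\E N(\theta,0,\emptyset)\le c'$, where $c'$ does not depend on $m$.

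\smallskip\noindent{\em Gain.} For $z\in Z$, the closed cap $\{y\in\B:\langle y,\theta(z)\rangle\ge|z|\}$ has radius at most $2\sqrt{h(z)}\le2\delta$, since $1-\cos t\ge t^2/4$ on $[0,\pi/2]$. It therefore lies in $B(\theta(z),2\delta)$ and contains no other point of $Z$. With probability at least $e^{-c_0}$ it also avoids $\cQ$, and then $z$ is a vertex of $\operatorname{conv}(\cQ\cup Z)$. Moreover, $\cQ$ meets every open orthant with probability at least $1-2^de^{c_0-\la/2^d}$. When both events occur, Proposition \ref{facetsum}(i) shows that the tuples with first entry $z$ contribute at least $1/d$. As $g\ge0$, the expected gain is at least $me^{-c_0}/(2d)$ for large $\la$.

\smallskip
Now fix $m$ with $me^{-c_0}/(2d)\ge c'+1$. Then $\psi(Z)\ge\psi(\emptyset)+1$ for almost every good $Z$. Using $\Var W=\frac12\E(W-W')^2$ for an independent copy $W'$ of $W$, we get
\[
\Var\psi(\cP_\la\cap B)\ge\PP(\cP_\la\cap B=\emptyset)\,\PP(\cP_\la\cap B\text{ is good})
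\ge e^{-2c_0}\prod_{i=1}^m\mu_\la(B(\theta_i,\delta)).
\]
Each factor in the product is at least $\delta^{d-1}\nu_\la([0,\delta^2])/c$, which stays away from zero by Lemma \ref{radial}. Hence $\Var F\ge U/c$ for large $\la$, and $\sigma_k^2>0$. \qed

\begin{thebibliography}{99}\small
\bibitem{Aur} F. Aurenhammer, Power diagrams: properties, algorithms and applications, {\em SIAM J. Comput.} 16 (1987), 78--96.
\bibitem{BGT} F. Besau, A. Gusakova and C. Th\"ale, Random hyperbolic polyhedra in horoballs, arXiv:2609.10007.
\bibitem{CSY} P. Calka, T. Schreiber and J. E. Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball, {\em Ann. Probab.} 41 (2013), 50--108.
\bibitem{CY} P. Calka and J. E. Yukich, Convex hulls of perturbed random point sets, {\em Ann. Appl. Probab.} 31 (2021), 1598--1632; arXiv:1912.10304.
\bibitem{DGGT} O. Devillers, M. Glisse, X. Goaoc and R. Thomasse, Smoothed complexity of convex hulls by witnesses and collectors, {\em J. Comput. Geom.} 7 (2016), 101--144.
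\bibitem{GW} A. Gusakova and M. in Wolde-L\"ubke, Limits of Poisson--Laguerre tessellations, arXiv:2602.06906.
\bibitem{KTZ} Z. Kabluchko, C. Th\"ale and D. Zaporozhets, Beta polytopes and Poisson polyhedra: $f$-vectors and angles, {\em Adv. Math.} 374 (2020), 107333.
\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich, Normal approximation for stabilizing functionals, {\em Ann. Appl. Probab.} 29 (2019), 931--993.
\bibitem{LPS} G. Last, G. Peccati and M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization, {\em Probab. Theory Related Fields} 165 (2016), 667--723.
\bibitem{LP} G. Last and M. Penrose, {\em Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{McM} P. McMullen, The maximum numbers of faces of a convex polytope, {\em Mathematika} 17 (1970), 179--184.
\bibitem{Rei} M. Reitzner, Central limit theorems for random polytopes, {\em Probab. Theory Related Fields} 133 (2005), 483--507.
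\bibitem{RSo} M. Reitzner and M. Sonnleitner, Central limit theorems for random boundary polytopes, arXiv:2509.20058.
\bibitem{RS} A. R\'enyi and R. Sulanke, \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten, {\em Z. Wahrsch. Verw. Gebiete} 2 (1963), 75--84.
\bibitem{ST} D. A. Spielman and S.-H. Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, {\em J. ACM} 51 (2004), 385--463.
\bibitem{Zie} G. M. Ziegler, {\em Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}

\end{document}
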